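\documentclass[11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{mathtools,amssymb,amsthm}
\usepackage{microtype}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\cH}{\mathcal{H}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title[Packing and covering balls: a short proof]{A short proof of the
packing and covering theorem for balls in minor-free graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof that any set of balls in a $K_t$-minor-free graph, no
$k+1$ of which are pairwise disjoint, can be hit by $c_t\cdot k$ vertices,
where $c_t$ depends only on $t$. This theorem is due to Bousquet, Cames van
Batenburg, Esperet, Joret, Lochet, Muller, and Pirot, who asked whether $c_t$
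can be taken polynomial in $t$. Our proof gives $c_t=O(t^2\log t)$. It relies
only on linear programming duality and on the sparsity of graphs excluding a
minor.
\end{abstract}

\maketitle

\section{Introduction}

Let $\cH$ be a finite hypergraph with non-empty edges. We write $\nu(\cH)$ for
the largest size of a \emph{matching} (a collection of pairwise disjoint
edges), and $\tau(\cH)$ for the smallest size of a \emph{transversal} (a vertex
set meeting all the edges). A \emph{fractional matching} gives non-negative
weights to the edges so that the edges through any one vertex weigh at most $1$
in total, and $\nu^*(\cH)$ is the largest total weight of a fractional
matching. A \emph{fractional transversal} gives non-negative weights to the
vertices so that every edge weighs at least $1$, and $\tau^*(\cH)$ is the
smallest total weight of a fractional transversal. Linear programming duality
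gives $\nu^*(\cH)=\tau^*(\cH)$.

\medskip

All graphs here are finite and simple. For a vertex $v$ of a graph $G$ and an
integer $r\ge 0$, the \emph{ball} $B_r(v)$ consists of the vertices $u$ with
$\dist(u,v)\le r$. A \emph{ball hypergraph} of $G$ is a hypergraph on $V(G)$
whose edges are balls, of possibly different radii.

Chepoi, Estellon, and Vax\`es~\cite{CEV07} showed that a bounded number of balls
of radius $r$ suffice to cover a planar graph of diameter at most $2r$. They
conjectured that, more generally, $\tau=O(\nu)$ for balls of a common radius in
a planar graph, with a constant independent of the radius. Bousquet and
Thomass\'e~\cite{BT15} obtained a bound polynomial in $\nu$. The conjecture was
then proved by Bousquet, Cames van Batenburg, Esperet, Joret, Lochet, Muller,
and Pirot~\cite{BCE21}, for arbitrary radii and any excluded minor. Their
constant for $K_t$-minor-free graphs is $\exp(O(t\log^{3/2}t))$, and they asked
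for a polynomial one. We give a short proof of their theorem, which also
answers this question.

\begin{thm}[Main result]\label{thm:main}
Let $d\ge 2$, and let $G$ be a graph all of whose minors have average degree at
most $d$. Then every ball hypergraph $\cH$ of $G$ satisfies
\[ \tau(\cH)\le 16d^2\cdot \nu(\cH). \]
In particular, for each $t\ge 1$ there is a constant $c_t=O(t^2\log t)$ such
that $\tau(\cH)\le c_t\cdot\nu(\cH)$ whenever $G$ has no $K_t$-minor, and
$\tau(\cH)\le 576\cdot\nu(\cH)$ whenever $G$ is planar.
\end{thm}

The proof compares each of $\nu$ and $\tau$ with its fractional relaxation. For
$d$, $G$, and $\cH$ as above, we show the following.

\begin{thm}[Rounding matchings]\label{thm:match}
$\nu^*(\cH)\le 4d\cdot\nu(\cH)$.
\end{thm}

\begin{thm}[Rounding transversals]\label{thm:trans}
$\tau(\cH)\le 4d\cdot\tau^*(\cH)$.
\end{thm}

Both follow from one estimate on random balls (Lemma~\ref{lem:random}).
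Theorem~\ref{thm:match} appears in~\cite{BCE21} with a slightly better constant.
The new step is the proof of Theorem~\ref{thm:trans}: after sampling
$2d\tau^*$ vertices from an optimal fractional transversal, the \emph{union} of
the balls that are not yet hit carries at most half of the weight on average,
so we can repeat.

In~\cite{BCE21}, a bound $\tau=O(\nu\log\nu)$ is first derived from the
VC-dimension of balls and the $\varepsilon$-net theorem. The logarithm is then
removed by counting the ways in which a ball can meet a maximum matching, and
two separate constructions of minors are needed along the way. Another route is
now available. Browne and Chang~\cite{BC26} showed that balls have sparse
\emph{supports}, and Pyrga and Ray~\cite{PR08} use such supports to turn the
$\varepsilon$-nets given by bounded VC-dimension into nets of linear size. This
yields $\tau=O(\tau^*)$, which can be combined with the fractional bound
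of~\cite{BCE21}. Our argument needs no VC-dimension bound, no $\varepsilon$-net
theorem, and no bootstrapping from a weaker bound.

\medskip

Several of our ingredients are known. Lemma~\ref{lem:cells} is a variant of
Lemmas~1 and~2 of~\cite{BCE21}. We prove it by contracting Voronoi cells, as do
Browne and Chang~\cite{BC26} (who credit a similar idea to Le) and Zhou, Cao,
and Zhang~\cite{ZCZ26}. Lemma~\ref{lem:random} is a sampling argument in the
style of Clarkson and Shor~\cite{CS89}. Such arguments are applied to matchings
in~\cite{BCE21,CH12,KS25}, and to online hitting sets in~\cite{ZCZ26}. A
geometric decrease of $\tau^*$, obtained by different means, is used by Rao,
Eom, and Kim~\cite{REK26} to pierce rectangles.

\medskip

Section~\ref{sec:cells} contains the two lemmas. We prove
Theorem~\ref{thm:match} in Section~\ref{sec:frac}, and
Theorems~\ref{thm:trans} and~\ref{thm:main} in Section~\ref{sec:linear}.
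Section~\ref{sec:conclusion} gives an example showing that $c_t$ cannot be
linear in $t$.

\section{Balls, cells, and minors}\label{sec:cells}

In Sections~\ref{sec:cells}--\ref{sec:linear}, $d$ and $G$ are as in
Theorem~\ref{thm:main}. Since $\nu$, $\nu^*$, $\tau^*$, and $\tau$ are additive
over the components of $G$, we assume that $G$ is connected.

Given a sequence $B_1,\dots,B_n$ of balls, possibly with repetitions, call a
pair $\{i,j\}$ of distinct indices \emph{linked} if some ball of $G$ meets $B_i$
and $B_j$ but no $B_k$ with $k\notin\{i,j\}$.

\begin{lemma}\label{lem:cells}
A sequence of $n$ balls has at most $dn/2$ linked pairs.
\end{lemma}

\begin{proof}
Write $B_i=B_{r_i}(s_i)$, and for each vertex $v$ let
\[ f_i(v)\coloneqq \dist(v,s_i)-r_i-\tfrac{i}{n+1}. \]
The last term only serves to make $f_1(v),\dots,f_n(v)$ distinct. A ball
$B_r(v)$ meets $B_i$ if and only if $\dist(v,s_i)\le r+r_i$, that is, if and
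only if $f_i(v)<r$. Partition $V(G)$ into possibly empty \emph{cells}
$C_1,\dots,C_n$ by placing $v$ in the cell $C_i$ for which $f_i(v)$ is
smallest. If a shortest path from $v$ to $s_i$ contains a vertex $u\in C_k$,
then
\begin{equation}\label{eq:path}
f_k(v)\le \dist(v,u)+f_k(u)\le \dist(v,u)+f_i(u)=f_i(v).
\end{equation}
When $v\in C_i$, this forces $k=i$. Hence every non-empty cell $C_i$ contains
$s_i$ and induces a connected subgraph. Contracting the non-empty cells gives a
minor $M$ of $G$, with $p\le n$ vertices and at most $dp/2$ edges.

Now let $\{i,j\}$ be a linked pair, witnessed by the ball $B_r(v)$. If a
shortest path from $v$ to $s_i$ meets $C_k$, then $f_k(v)\le f_i(v)<r$
by~\eqref{eq:path}, so $B_r(v)$ meets $B_k$ and $k\in\{i,j\}$. The same holds
for a shortest path from $v$ to $s_j$. Thus $s_i$ and $s_j$ are joined by a walk
inside $C_i\cup C_j$. If both cells are non-empty, they are therefore adjacent
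in $M$. If one of them, say $C_i$, is empty, then $s_i\in C_j$, so $j$ is
determined by $i$. The number of linked pairs is thus at most
$dp/2+(n-p)\le dn/2$.
\end{proof}

\begin{lemma}\label{lem:random}
Let $m\ge 0$, and let $X,Y,Z_1,\dots,Z_m$ be independent and identically
distributed random balls of $G$. The probability that some ball meets $X$ and
$Y$ but none of $Z_1,\dots,Z_m$ is at most $d/(m+1)$.
\end{lemma}

\begin{proof}
This is the probability that the first two indices of the sequence are linked.
By symmetry, all $\binom{m+2}{2}$ pairs are linked with the same probability,
and by Lemma~\ref{lem:cells} these probabilities sum to at most $d(m+2)/2$.
\end{proof}

\section{Fractional matchings of balls}\label{sec:frac}

We first apply Lemma~\ref{lem:random} to random edges of $\cH$.

\begin{proof}[Proof of Theorem~\ref{thm:match}]
We use induction on the number of edges, the case of no edges being trivial.
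Let $w$ be a fractional matching of total weight $W=\nu^*(\cH)>0$, and let
$m=\lfloor W/2\rfloor$. Draw edges $X,Y,Z_1,\dots,Z_m$ independently, choosing
the edge $e$ with probability $w(e)/W$.

Condition on $X$ and $Y$, and suppose that they share a vertex $v$. Each $Z_k$
contains $v$ with probability at most $1/W$. So with probability at least
$1-m/W\ge \frac12$, the ball $B_0(v)=\{v\}$ meets $X$ and $Y$ but no $Z_k$. By
Lemma~\ref{lem:random},
\[ \tfrac12\,\PP(X\cap Y\ne\varnothing)\le \frac{d}{m+1}\le\frac{2d}{W}. \]
Hence some edge $B$ satisfies $\PP(B\cap Y\neq\varnothing)\le 4d/W$, which means
that the edges meeting $B$ have total weight at most $4d$. Delete these edges,
including $B$ itself, to obtain $\cH'$. Any matching of $\cH'$ can be extended
by $B$, so by induction
\[ \nu^*(\cH)\le \nu^*(\cH')+4d\le 4d\,(\nu(\cH')+1)\le 4d\cdot\nu(\cH).
\qedhere \]
\end{proof}

\section{The linear bound}\label{sec:linear}

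We now apply Lemma~\ref{lem:random} to random vertices, viewed as balls of
radius $0$.

\begin{proof}[Proof of Theorem~\ref{thm:trans}]
We again use induction on the number of edges, the case of no edges being
trivial. Let $w$ be a fractional transversal of total weight
$W=\tau^*(\cH)>0$, and let $m=\lfloor 2dW\rfloor$. For a set $A$ of vertices,
$w(A)$ denotes its total weight. Draw vertices $x,y,z_1,\dots,z_m$
independently, choosing the vertex $v$ with probability $w(v)/W$. Let $\cH'$
consist of the edges of $\cH$ that contain none of $z_1,\dots,z_m$, and let $U$
be the union of these edges.

Condition on $z_1,\dots,z_m$. With probability $w(U)/W$, the vertex $x$ lies in
$U$. Given such an $x$, fix an edge $B$ of $\cH'$ containing it. Then $y\in B$
with probability $w(B)/W\ge 1/W$, and in this case the ball $B$ contains $x$ and
$y$ but no $z_k$. By Lemma~\ref{lem:random},
\[ \frac{\EE(w(U))}{W^2}\le\frac{d}{m+1}\le\frac{1}{2W}. \]
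We can therefore fix $z_1,\dots,z_m$ so that $w(U)\le W/2$. Every edge of $\cH'$
lies inside $U$, so setting $w$ to zero outside $U$ leaves a fractional
transversal of $\cH'$. Thus $\tau^*(\cH')\le W/2$, and in particular $\cH'$ has
fewer edges than $\cH$. Adding $z_1,\dots,z_m$ to a transversal of $\cH'$ gives a
transversal of $\cH$, so by induction
\[ \tau(\cH)\le m+\tau(\cH')\le 2dW+4d\cdot\tfrac{W}{2}=4d\cdot\tau^*(\cH).
\qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:trans}, duality, and Theorem~\ref{thm:match},
\[ \tau(\cH)\le 4d\cdot\tau^*(\cH)=4d\cdot\nu^*(\cH)\le 16d^2\cdot\nu(\cH). \]
Kostochka~\cite{Kos84} and Thomason~\cite{Tho84} proved that graphs with no
$K_t$-minor have average degree $O(t\sqrt{\log t})$. This class is minor-closed,
so for its members we can take $d=O(t\sqrt{\log t})$. For planar graphs,
Euler's formula allows $d=6$.
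\end{proof}

\section{Conclusion}\label{sec:conclusion}

Our proof loses a factor of order $d$ twice, and one may wonder whether a bound
linear in $t$ is possible. The following example shows that it is not.

Let $n\ge2$, and arrange a set $S$ of $n^2$ vertices in an $n\times n$ array. A
\emph{majority} is a set of more than $n/2$ vertices from a single row. Make
each column a clique, add for each majority $A$ a vertex $v_A$ with
neighborhood $A$, and then subdivide every edge once. Call the resulting graph
$G$, and let $\cH$ consist of the balls $B_3(v_A)$.

Any two majorities meet a common column, so the corresponding centers are at
distance at most $6$, and $\nu(\cH)=1$. The ball $B_3(v_A)$ consists of $v_A$,
the set $A$, and the neighbors of $A$. Given a transversal, replace each vertex
$v_A$ in it by an element of $A$, and each subdivision vertex by its one or two
neighbors in $S$. The new set meets every majority, so it contains at least
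$n/2$ vertices of each row. Hence $\tau(\cH)\ge n^2/4$.

Now let $t\ge 2n^{3/2}$, so that $t\ge n+2\ge 4$, and suppose that $G$ has a
$K_t$-minor. Such a minor survives when we undo the subdivisions and make each
row a clique. It also survives the deletion of the vertices $v_A$, since the
neighborhood of each is now a clique of size less than $t-1$. But the remaining
graph has only $n^2(n-1)<\binom t2$ edges, a contradiction. Taking
$n=\lfloor (t/2)^{2/3}\rfloor$, we conclude that the best constant $c_t$ lies
between $\Omega(t^{4/3})$ and $O(t^2\log t)$. We leave its order of growth open.

\end{document}
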